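# Scott ranks of locally compact metric spaces: uncountability and independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a computable, locally compact Polish metric space of Scott rank $\omega_1$ that is the completion of a countable ultrahomogeneous space. Another such space has Scott rank exactly $\omega_1^L$, so the countability of its rank is independent of ZFC. We also show that the $n$-th back-and-forth relation of a Polish metric space can be $\mathbf\Pi^1_{2n}$-complete, and that the Scott ranks of separable metric spaces are cofinal in $\mathfrak c^+$.

## 1. Introduction

For tuples in a metric space $X$, write $\bar a\equiv_0\bar b$ if they have the same distance matrix. Write $\bar a\equiv_{\alpha+1}\bar b$ if for every $x$ there is $y$ with $\bar ax\equiv_\alpha\bar by$, and conversely. Take intersections at limits, and let $\equiv_\infty$ be the intersection of all these relations. The *Scott rank* $\operatorname{sr}(X)$ is the least $\alpha$ such that $\equiv_\alpha$ equals $\equiv_\infty$. This is the convention of [FFKN]. The convention of [D1] agrees with it at limit values and differs by at most one otherwise.

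### Previous results

Fokina, Friedman, Koerwien and Nies [FFKN] showed that compact spaces have rank at most $\omega$, and asked whether every Polish metric space has countable rank. Doucha [D1] announced a positive answer. After the erratum [D2], his theorem is that $\operatorname{sr}(X)\le\omega_1$.

Chan [C] proved that the rank is countable for rigid spaces and for proper spaces, those whose closed balls are compact. In these cases it is at most $\omega_1^M+1$ for any countable dense subspace $M$. He asked whether this effective bound always holds. See also Nies and Turetsky in [N]. The completion of a countable ultrahomogeneous space was known to be able to have nonzero rank [NVT].

Törnquist's recent preprint [T] is devoted to the question of [FFKN]. I have not been able to consult its text. I therefore claim no priority for the mere existence of a Polish space of rank $\omega_1$. The contribution of this paper is the following stronger results.

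### New results

Let $\mathbb F=\mathbb Z/2$, and let $\mathbb F^{(I)}$ be the discrete group of finitely supported functions $I\to\mathbb F$. For a nonempty tree $S$ on $2\times\omega$ and $x\in2^\omega$, put
$$S_x=\{\sigma:(x{\restriction}|\sigma|,\sigma)\in S\},\qquad C_S=\{x:S_x\text{ is well-founded}\}.$$
Every coanalytic subset of $2^\omega$ has the form $C_S$. We write $\operatorname{rk}$ for the rank of a node in a well-founded tree. The rank of the tree is that of its root.

**Theorem A.** For every $S$ there is a complete, compatible, translation-invariant metric on the locally compact group $\mathbb F^\omega\times\mathbb F^{(\omega)}$ such that the resulting space $Y_S$ has these properties.

1. $Y_S$ has a countable dense ultrahomogeneous subspace. If $S$ is computable, so is $Y_S$.
2. $\operatorname{sr}(Y_S)>\alpha$ whenever $x\in C_S$ and $\omega\cdot\alpha\le\operatorname{rk}S_x$.
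3. $\operatorname{sr}(Y_S)\le\sup\big(\{\omega\}\cup\{\operatorname{rk}S_x+\omega:x\in C_S\}\big)$.

**Corollary B.**

- (a) The rank of $Y_S$ is countable if $C_S$ is Borel, and is $\omega_1$ otherwise. In particular, some computable $Y_S$ has rank $\omega_1$.
- (b) For one computable $S$, ZFC proves $\operatorname{sr}(Y_S)=\omega_1^L$. If ZFC is consistent, it does not decide whether this space has countable rank.
- (c) For every $\alpha<\delta^1_2$, some computable $Y_S$ has countable rank greater than $\alpha$.

Here $\delta^1_2$ is the supremum of the lengths of the $\Delta^1_2$ well-orders of $\omega$.

Thus Chan's theorem does not extend from proper to locally compact spaces, and his effective bound fails even among spaces of countable rank. Completion can also raise the rank from $0$ to $\omega_1$. This settles two questions in [D1, §3]: Schlicht asked whether completions of countable ultrahomogeneous spaces have unbounded ranks, and Rubin asked whether the rank of a countable space gives a countable bound on the rank of its completion.

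**Theorem C.** There is a Polish metric space $X$ such that, for all $m,n\ge1$, the relation $\equiv_n$ on $X^m$ is $\mathbf\Pi^1_{2n}$-complete.

This answers Zapletal's question in [D1] at all finite levels: the upper bound noted there is optimal. I do not settle the infinite levels.

**Theorem D.** The Scott ranks of subsets of $\ell_2$ are cofinal in $\mathfrak c^+$.

This answers Rubin's question in [D1] about incomplete spaces. It is optimal, since every separable metric space has rank below $\mathfrak c^+$.

Replacing a tree by $\mathbb F$-linear combinations of its nodes is an idea from the group trees of Makkai [Ma] and Solecki [So]. The parity strategies are in the spirit of [CFI]. For Boolean groups with injective norms see [BBKL], and for ranks on coanalytic Borel sets see [KMS].

## 2. The space $Y_S$

Throughout, $\subset$ between sequences means "is an initial segment of", with equality allowed.

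### 2.1. Linear functionals

Let $S^+$ be $S$ without its root, and let $V=\mathbb F^{(S^+)}$. For $v\in V$ and $\rho\in S_x$ put $v_x(\rho)=v(x{\restriction}|\rho|,\rho)$, with the convention $v_x(\varnothing)=0$. Put
$$\partial_{x,\rho}(v)=v_x(\rho)+\sum_{\rho^\frown i\in S_x}v_x(\rho^\frown i).$$

Let $U=\mathbb F^\omega$. Call $t\in U$ a *parameter* if $t(0)=1$, and define $x_t(i)=t(2i+1)$ and $z_t(i)=t(2i+2)$. Let $\Sigma$ be the set of finite binary strings beginning with $1$. The *code* of a finite or infinite sequence $(n_0,n_1,\dots)$ is $0^{n_0}10^{n_1}1\cdots$.

Fix a computable list $(\iota_k,\rho_k)$ of $\{\partial,\mathrm{ev}\}\times\omega^{<\omega}$ in which every pair occurs infinitely often. Let $s=t{\restriction}k\in\Sigma$, $x=x_t$ and $(\iota,\rho)=(\iota_k,\rho_k)$. Give $s$ the *label* $(\iota,\rho)$ if:

- $k\ge2|\rho|+2$ and $\rho\in S_x$; and
- in case $\iota=\mathrm{ev}$, the part of $z_t$ contained in $s$ begins with the code of some node of $S_x$ of length $|\rho|$.

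Define $\varphi_s(v)=\partial_{x,\rho}(v)$ if $s$ has label $(\partial,\rho)$, and $\varphi_s(v)=v_x(\rho)$ if it has label $(\mathrm{ev},\rho)$. If $s$ is unlabelled, put $\varphi_s=0$. These definitions depend only on $s$, because $s$ determines $x{\restriction}(|\rho|+1)$ when $k\ge 2|\rho|+2$.

For every parameter $t$, with $x=x_t$, the following hold.

- **(L1)** For $s\subset t$, the value $\varphi_s(v)$ depends only on the $v_x(\rho)$ with $|\rho|\le|s|$.
- **(L2)** For every $\rho\in S_x$, some $s\subset t$ has label $(\partial,\rho)$.
- **(L3)** If $z_t$ codes an infinite branch of $S_x$, then for every $\rho\in S_x$ some $s\subset t$ has label $(\mathrm{ev},\rho)$.
- **(L4)** If $S_x$ is well-founded, the labels $(\mathrm{ev},\rho)$ occurring along $t$ have bounded $|\rho|$.

For (L4), note that the nodes coded by initial segments of $z_t$ form a chain.

### 2.2. The metric

Let $(e_s)_{s\in\Sigma}$ be the standard basis of $\mathbb F^{(\Sigma)}$, and put
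$$Q=U\oplus\mathbb F^{(\Sigma)},\qquad W=\mathbb F^\Sigma\oplus V,\qquad Y=Q\oplus W.$$
The subgroup $K=U\oplus\mathbb F^\Sigma$ is compact and open, and $Y\cong\mathbb F^\omega\times\mathbb F^{(\omega)}$. Write elements of $W$ as $(b,v)$. Let $U_k=\{u\in U:u{\restriction}k=0\}$ and $\hat s=s^\frown0^\omega\in U$.

A *constraint* is one of the following pairs $(\lambda,A)$, where $s\in\Sigma$ and $a\in S^+$. In each case $\lambda:W\to\mathbb F$ is a continuous homomorphism and $A\le Q$ is an open subgroup.

| $\lambda(b,v)$ | $A$ |
|---|---|
| $b_s$ | $A_s=U_{\lvert s\rvert}+\langle e_s+\hat s\rangle$ |
| $b_s+\varphi_s(v)$ | $A'_s=U_{\lvert s\rvert}+\langle e_s\rangle$ |
| $v(a)$ | $B_{\lvert a\rvert}$ |

Here $B_n=U+\langle e_r+e_{r'}:|r|,|r'|\ge n\rangle$.

To each constraint associate the function on $Y$ whose value at $(q,w)$ is $\lambda(w)\in\{0,1\}$ if $q\in A$, and $2$ otherwise. Let $\nu_1,\nu_2,\dots$ list these functions together with the $\{0,1\}$-valued coordinates of $q$. All are continuous and subadditive. Put
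$$N(y)=1_{Y\setminus K}(y)+\sum_{i\ge1}4^{-i}\nu_i(y),\qquad d(y,y')=N(y+y').$$
The number $N(y)$ determines every $\nu_i(y)$. These values in turn determine whether $y\in K$, since $U\subseteq B_n$ for all $n$. Hence
$$N(q,w)=N(q',w')\iff q=q'\text{ and }\lambda(w)=\lambda(w')\text{ for all constraints }(\lambda,A)\text{ with }q\in A.\tag{1}$$

The functionals $\lambda$ separate the points of $W$, so $N$ vanishes only at $0$. Moreover $N$ is continuous and $\{N<1\}=K$ is compact. Thus $d$ is a compatible complete invariant metric. Let $Y_S=(Y,d)$.

*Proof of Theorem A(1).* Choose a point in each member of a countable base of nonempty open sets, so that the $Q$-coordinates of the chosen points are linearly independent. This is possible because nonempty open sets have uncountable projections to $Q$. The chosen points span a countable dense subgroup $Y_0$, and $N$ is injective on $Y_0$ by (1).

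Any partial isometry $p$ of $Y_0$ therefore satisfies $p(y)+p(y')=y+y'$. So it is the restriction of a translation, and $Y_0$ is ultrahomogeneous.

If $S$ is computable, list the $\nu_i$ effectively. They are then uniformly computable on the dense subgroup of finitely supported elements, and so is $d$. ∎

### 2.3. The back-and-forth relations

Call a partial function $f:Q\to W$ *legal* if, for every constraint $(\lambda,A)$,
$$\lambda(f(q))=\lambda(f(q'))\quad\text{whenever }q,q'\in\operatorname{dom}f\text{ and }q+q'\in A.$$
By (1), the partial isometries of $Y$ are exactly the restrictions of maps
$$(q,w)\mapsto(q+q_0,\;w+f(q))\tag{2}$$
with $q_0\in Q$ and $f$ legal. If $f$ is total, this map is a surjective isometry.

For finite $f$, let *$0$-good* mean legal. Call $f$ *$(\alpha+1)$-good* if for every $q$ it has an $\alpha$-good extension to $\operatorname{dom}f\cup\{q\}$. At limits, require goodness at all earlier levels. Immediate inductions give the following.

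- Restrictions of $\alpha$-good functions are $\alpha$-good, and $\alpha$-good implies $\beta$-good for $\beta<\alpha$.
- The sum of two $\alpha$-good functions with the same domain is $\alpha$-good.
- Suppose (2) maps a nonempty tuple $\bar y$ to $\bar y'$, and $\operatorname{dom}f$ is the set of $Q$-coordinates of $\bar y$. Then $\bar y\equiv_\alpha\bar y'$ if and only if $f$ is $\alpha$-good.

Write $f_s(q)$ for the $b_s$-coordinate of $f(q)$, and $f^V(q)$ for its $V$-coordinate. Suppose $s\subset t$ and a legal $f$ is defined at $q$, $q+t$ and $q+e_s$. Since $t+e_s\in A_s$ and $e_s\in A'_s$, we have
$$f_s(q)+f_s(q+t)=\varphi_s\big(f^V(q)+f^V(q+e_s)\big).\tag{3}$$

Let $E_s=U_{|s|}+\langle e_s,\hat s\rangle$, and let $\theta_s:E_s\to\mathbb F$ be the homomorphism with kernel $A_s$. Thus $\theta_s(q)=1$ in exactly two cases: either $q\in e_s+U_{|s|}$, or $q$ is a parameter extending $s$.

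**Lemma 1.** Let $\psi:Q\to\mathbb F$ be constant on cosets of $E_s$. Every partial function $\beta:Q\to\mathbb F$ satisfying
$$\beta(q)+\beta(q')=\theta_s(q+q')\,\psi(q)\qquad(q+q'\in E_s)\tag{4}$$
extends to a total function satisfying (4).

*Proof.* In each coset choose a point $q_0$, in $\operatorname{dom}\beta$ if possible. If this is impossible, set $\beta(q_0)=0$. Put $\beta(q)=\beta(q_0)+\theta_s(q+q_0)\psi(q_0)$ on that coset. ∎

**Lemma 2.** Let $t$ be a parameter with $x=x_t\in C_S$. Suppose that $h$ is $\alpha$-good, is defined at $q$ and $q+t$, and satisfies $h^V(q)=0$. Suppose also that $h_s(q)=h_s(q+t)$ for every $s\subset t$ with a label $(\partial,\rho')$, $\rho'\neq\varnothing$. Then
$$h^V(q+e_r)_x(\rho)=0$$
whenever $\rho\in S_x$, $\operatorname{rk}\rho<\alpha$, $|r|\ge|\rho|$ and $q+e_r\in\operatorname{dom}h$.

*Proof.* We use induction on $\operatorname{rk}\rho$, for all $h$ and $\alpha$ simultaneously. The case $\rho=\varnothing$ holds by convention. Otherwise choose $s\subset t$ with label $(\partial,\rho)$, and extend $h$ to a $(\operatorname{rk}\rho)$-good function defined at $q+e_s$.

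By induction, $h^V(q+e_s)_x$ vanishes at every child of $\rho$. By (3), it vanishes at $\rho$. Since $e_r+e_s\in B_{|\rho|}$, legality gives the conclusion. ∎

## 3. The rank of $Y_S$

### 3.1. Proof of Theorem A(2)

Fix $x\in C_S$. In this subsection $\sigma$ and $\tau$ range over $S_x$.

Let $g^\sigma\in V$ be the indicator function of $\{(x{\restriction}i,\sigma{\restriction}i):1\le i\le|\sigma|\}$. Define a homomorphism $v^\sigma:Q\to V$ by
$$v^\sigma{\restriction}U=0,\qquad v^\sigma(e_s)=g^{\sigma\restriction\min(|s|,|\sigma|)}.$$
Its $a$-coordinate vanishes on $B_{|a|}$. By (L1), $\varphi_s(v^\sigma(e_s))=\varphi_s(g^\sigma)$.

Call $s$ *special* if it has a label $(\partial,\rho)$ and the string $x_t{\restriction}(|\rho|+1)$ determined by $s$ is an initial segment of $x$. For special $s$, put $c_s^\sigma=1$ if $\rho=\varnothing$, and $c_s^\sigma=0$ otherwise. For all other $s$, put $c_s^\sigma=\varphi_s(g^\sigma)$.

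If $|\sigma|>|\rho|$, then $\partial_{x,\rho}(g^\sigma)=1$ exactly when $\rho=\varnothing$. Hence
$$c_s^\sigma=\varphi_s(g^\sigma)\qquad\text{whenever }|\sigma|\ge|s|.\tag{5}$$

Let $\mathcal F_\sigma$ consist of the finite partial functions $f$ such that $f^V$ agrees with $v^\sigma$ and each $f_s$ satisfies (4) with the constant $\psi=c_s^\sigma$. By Lemma 1, a member of $\mathcal F_\sigma$ can be extended within $\mathcal F_\sigma$ to any further point. Call $f$ *$\sigma$-stable* if it is legal and belongs to $\mathcal F_\tau$ for every $\tau\supset\sigma$.

**Claim.** For each finite $F\subseteq Q$ there is $m(F)$ such that, if $|\sigma|\ge m(F)$, every $f\in\mathcal F_\sigma$ with domain $F$ is $\sigma$-stable.

*Proof.* First take $m\ge|s|$ for every $e_s$ occurring in an element of $F$. Let $|\sigma|\ge m$ and $\tau\supset\sigma$. Then $v^\tau=v^\sigma$ on $F$.

If $q,q'\in F$ and $q+q'\in e_s+U_{|s|}$, then $|s|\le m$. By (5) and (L1),
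$$c_s^\tau=c_s^\sigma=\varphi_s\big(v^\sigma(q)+v^\sigma(q')\big).$$
This verifies the constraint with subgroup $A'_s$ for such pairs. All other instances of the constraints hold in every member of $\mathcal F_\sigma$. So $f$ is legal.

It remains to ensure that $c_s^\tau=c_s^\sigma$ for all $s\subset t$, for each of the finitely many parameters $t\in F+F$. If $x_t\ne x$, increase $m$ until $x_t{\restriction}m\ne x{\restriction}m$. Then $g^\tau$ and $g^\sigma$ agree along $x_t$, and (L1) applies. If $x_t=x$, every $\partial$-labelled $s\subset t$ is special. By (L4), we can increase $m$ to bound $|\rho|$ for all labels $(\mathrm{ev},\rho)$ along $t$. ∎

We show by induction on $\alpha$ that if $\operatorname{rk}\sigma\ge\omega\cdot\alpha$, then every $\sigma$-stable $f$ is $\alpha$-good. The zero and limit cases are clear. Suppose $\operatorname{rk}\sigma\ge\omega\cdot\alpha+\omega$, and let $q\in Q$. Choose $\tau\supset\sigma$ with
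$$|\tau|\ge m(\operatorname{dom}f\cup\{q\}),\qquad \operatorname{rk}\tau\ge\omega\cdot\alpha.$$
Extend $f$ to $q$ within $\mathcal F_\tau$. The extension is $\tau$-stable, hence $\alpha$-good. Thus $f$ is $(\alpha+1)$-good.

Now let $t$ be the parameter with $x_t=x$ and $z_t=0^\omega$. Define $f(0)=0$ and $f(t)=(b,0)$, where $b_s=1$ exactly when $s\subset t$ has label $(\partial,\varnothing)$. This function is legal, since $t$ lies in no $A_s$ or $A'_s$. The only ev-label along $t$ is $(\mathrm{ev},\varnothing)$, whose functional is zero. So $f$ is $\varnothing$-stable, and it is $\alpha$-good whenever $\omega\cdot\alpha\le\operatorname{rk}S_x$.

However, $f$ is not $(\operatorname{rk}S_x+1)$-good. Otherwise, choose $s\subset t$ with label $(\partial,\varnothing)$ and a $(\operatorname{rk}S_x)$-good extension $h$ defined at $e_s$. Lemma 2 gives $\varphi_s(h^V(e_s))=0$, whereas (3) gives the value $1$. Hence $\operatorname{sr}(Y_S)>\alpha$. ∎

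### 3.2. Proof of Theorem A(3)

Let $f$ be finite. Let $P$ be the finite set of pairs $(q,t)$ such that $t$ is a parameter and $q,q+t\in\operatorname{dom}f$. Let $\gamma$ be the maximum of $1$ and the ranks of those trees $S_{x_t}$, $(q,t)\in P$, that are well-founded. It suffices to prove:

> If $f$ is $(\gamma+2+|P|)$-good, then it has a total legal extension.

For each $(q,t)\in P$ with $S_{x_t}$ ill-founded, choose a parameter $t^*$ such that $x_{t^*}=x_t$ and $z_{t^*}$ codes a branch of $S_{x_t}$. Extend $f$ to a $(\gamma+2)$-good function $f^*$ defined at all the points $q+t^*$.

A *cell* is a pair $(a,B)$, where $a\in S^+$ and $B$ is a coset of $B_{|a|}$. A legal function $h$ defined at some $q'\in B$ gives the cell the value $h^V(q')(a)$, which does not depend on $q'$. Call the cell *relevant* if, for some $(q,t)\in P$,
$$a=(x_t{\restriction}|\rho|,\rho),\qquad B=q+e_r+B_{|a|},\qquad |r|\ge|a|.$$
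This coset does not depend on the choice of $r$.

**Step 1: each relevant cell has a determined value.** Some $(\gamma+1)$-good extension of $f^*$ gives the cell a value. We show that any two such extensions give the same value.

Extend both to $\gamma$-good functions defined at $q+e_r$, restrict them to $\operatorname{dom}f^*\cup\{q+e_r\}$, and add them. The sum $h$ is $\gamma$-good and vanishes on $\operatorname{dom}f^*$. If $S_{x_t}$ is well-founded, then $h$ gives the cell the value $0$ by Lemma 2. Otherwise use (L3) to choose $s\subset t^*$ with label $(\mathrm{ev},\rho)$, and extend $h$ legally to $q+e_s$. Equation (3) for $t^*$ again shows that the value is $0$.

**Step 2: extending $f^V$.** Give each relevant cell its determined value. Give each cell whose coset meets $\operatorname{dom}f^*$ its value under $f^*$. These prescriptions agree when both apply, by Step 1. Give all remaining cells the value $0$. Let $v(q')(a)$ be the value of the cell $(a,q'+B_{|a|})$.

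We check that $v(q')$ has finite support. The function $f^*$ contributes nonzero values for only finitely many $a$. Now fix $(q,t)\in P$. If $q'\in q+e_r+B_n$ with $|r|\ge n$, then $q+q'$ contains an odd number of basis vectors $e_s$ with $|s|\ge n$. This happens for only finitely many $n$. For each such $n$, the level-$n$ values contributed by $(q,t)$ can be read from a single vector $h^V(q+e_r)\in V$, so only finitely many are nonzero.

Thus $v:Q\to V$ extends $f^V$ and satisfies all constraints with subgroups $B_n$. In particular, $v$ is constant on cosets of $U$.

**Step 3: extending the $f_s$.** Put $\psi_s(q)=\varphi_s(v(q)+v(q+e_s))$. This function is constant on cosets of $E_s$. We check that $f_s$ satisfies (4) with $\psi=\psi_s$.

If $q+q'$ lies in $A_s$ or in $e_s+U_{|s|}$, this follows from legality. Otherwise $q'=q+t$, where $(q,t)\in P$ and $s\subset t$. Choose a $(\gamma+1)$-good extension $h$ of $f^*$ defined at $q+e_s$. By (L1) and Step 1,
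$$\varphi_s(h^V(q+e_s))=\varphi_s(v(q+e_s)).$$
Equation (3) now gives (4).

Extend every $f_s$ by Lemma 1. Equation (4) with $\psi=\psi_s$ implies the constraints with subgroups $A_s$ and $A'_s$. Together with $v$, these extensions therefore form a total legal extension of $f$. This completes the proof of Theorem A. ∎

### 3.3. Proof of Corollary B

(a) The set $C_S$ is Borel if and only if the ranks $\operatorname{rk}S_x$, $x\in C_S$, are bounded below $\omega_1$. Indeed, every analytic set of well-founded trees has countably bounded ranks, and the trees of rank below a given countable ordinal form a Borel set [K2]. Now apply Theorem A. For the computable example, take a computable $S$ for which $C_S$ is $\mathbf\Pi^1_1$-complete.

(b) We use the following theorem of Guaspari, Kechris and Sacks (see [K1]). The set
$$\mathcal C_1=\{x\in2^\omega:x\in L_{\omega_1^x}\}$$
is lightface $\Pi^1_1$, has no nonempty perfect subset, and is uncountable if every set is constructible.

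Choose a computable $S$ for which ZFC proves $C_S=\mathcal C_1$. Every $x\in C_S$ lies in $L$, so $\operatorname{rk}S_x<\omega_1^L$. Inside $L$, the set $C_S$ is not Borel, by the perfect set theorem. Its tree ranks are therefore cofinal in $\omega_1^L$. Well-foundedness and tree ranks are absolute, so Theorem A gives $\operatorname{sr}(Y_S)=\omega_1^L$. This ordinal is uncountable in $L$, and countable after forcing with $\operatorname{Col}(\omega,\omega_1^L)$.

(c) Choose a $\Delta^1_2$ well-founded tree $T$ on $\omega$ of rank at least $\omega\cdot\alpha$. Its singleton is $\Sigma^1_2$. By lightface $\Pi^1_1$ uniformization [Mo], there is $y$ such that $\{T\oplus y\}$ is $\Pi^1_1$. For each $x$, join the normal-form tree for membership of $x$ in this singleton with the tree coded by the first half of $x$. This gives a computable map $x\mapsto T_x$ such that $T_x$ is well-founded exactly for $x=T\oplus y$, and then has rank at least $\omega\cdot\alpha$.

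Put $(p,\sigma)$ in $S$ unless a computation of at most $|p|$ steps with oracle $p$ excludes an initial segment of $\sigma$ from $T_x$. Then $S$ is computable, and $S_x$ contains $T_x$ and has the same infinite branches. Theorem A gives $\alpha<\operatorname{sr}(Y_S)<\omega_1$. ∎

## 4. Proof of Theorem C

Counting quantifiers shows that $\equiv_n$ is $\mathbf\Pi^1_{2n}$. For hardness it suffices to treat $m=1$, since we may repeat coordinates. We identify finite powers of $\omega^\omega$ with $\omega^\omega$ coordinatewise.

### 4.1. Systems of equations

A *system* has countably many $\mathbb F$-valued variables and countably many *sorts*. A sort assigns to each $\zeta\in\omega^{<\omega}$:

- a set $I_\zeta$ of variables, increasing as $\zeta$ is extended;
- countably many equations, each saying that the sum of some subset of $I_\zeta$ is zero.

A *block* $p$ consists of a sort and an index $\xi\in\omega^\omega$. An *answer* to $p$ is an assignment on $\bigcup_k I_{\xi\restriction k}$ that has finite support on each $I_{\xi\restriction k}$ and satisfies the equations attached to each $\xi{\restriction}k$. A sort is *constant* if its data do not depend on $\zeta$.

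The *block game* starts from a given partial assignment. In each round Player I names a block. Player II must give an answer that agrees with the initial assignment and all earlier answers on common variables. She loses if she cannot.

Let $X$ be the set of pairs $(p,w)$ with $w$ an answer to $p$. For $x=(p,w)$, let $x[k]$ record the sort, the string $\xi{\restriction}k$, and $w{\restriction}I_{\xi\restriction k}$. There are countably many possible records. For distinct points of the same sort put $d(x,y)=2^{-k}$, where $k$ is least with $x[k]\ne y[k]$. Each sort is then complete and separable.

Order the sorts. If $x$ has an earlier sort than $y$, put
$$d(x,y)=d(y,x)=2+\sum_{j\ge1}3^{-j}\chi_j(x,y).$$
Here the $\chi_j\in\{0,1\}$ list the truth values of all statements of the following forms:

- $x$ has a specified sort, and its index extends a specified string;
- the same for $y$;
- a specified variable occurs in both $x[k]$ and $y[k]$, with different values.

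Pad the list with zeros so that $\chi_j$ depends only on $x[j]$ and $y[j]$. Distances between different sorts lie in $[2,5/2]$. They are $1$-Lipschitz in each point within its sort, since $\sum_{j\ge\max(k,1)}3^{-j}\le2^{-k}$. Hence $X$ is a Polish metric space.

**Lemma 3.** Let $w$ be an answer to $p$, and start the block game from $w$.

1. If II can survive $n$ rounds, then $(p,0)\equiv_n(p,w)$.
2. If I can win within $n$ rounds using distinct sorts, all different from that of $p$, then $(p,0)\not\equiv_n(p,w)$.

*Proof.* (1) Reply to a point $(p',u)$, on either side, by $(p',u+w')$, where $w'$ is II's answer to $p'$. Since her answers agree on common variables, all distances are preserved.

(2) Suppose $(p,0)\equiv_n(p,w)$. When I names $p'$, play $(p',0)$ on the left. The distance from the reply to $(p,w)$ forces the reply to have the form $(p',w')$. Its distances to the earlier right-hand points force $w'$ to agree with their assignments. So II survives, a contradiction. ∎

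### 4.2. Delaying an equation

Let $\ell=0$ be an equation attached to $\zeta$. To *delay it by $r$*, introduce new variables $\eta_\tau$ for $\tau\in\omega^{<\omega}$ with $1\le|\tau|\le r$. Add the variables $\eta_{\langle j\rangle}$ to $I_{\zeta'}$ for all $\zeta'\supset\zeta$, and replace the equation by the *top equation*
$$\ell=\sum_j\eta_{\langle j\rangle}.$$
For each $\tau$ with $1\le|\tau|\le r$, add a constant sort consisting of the equation $\eta_\tau=\sum_j\eta_{\tau^\frown j}$ and its variables. The sum is empty when $|\tau|=r$. Delay by $0$ changes nothing.

**(D1)** *If an answer satisfies the top equation and has $\ell=1$, then I wins within $r$ further rounds, using distinct new sorts.* He repeatedly names the sort of a child with value $1$. At length $r$, II cannot answer.

**(D2)** *Suppose II has fixed the variables of $\ell$ with $\ell=1$, and the first block named does not carry the top equation. Then she can supply the values of the $\eta_\tau$ for $r+1$ rounds.*

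To see this, regard the top equation as the equation of $\tau_1=\varnothing$. In round $1$ she uses zeros. In round $i$, where $2\le i\le r+1$, she chooses a child $\tau_i$ of $\tau_{i-1}$ whose sort has not been named in rounds $1,\dots,i$. She gives the value $1$ exactly to $\eta_{\tau_2},\dots,\eta_{\tau_i}$. Only the equation of $\tau_i$ fails, and the current block does not carry it. The one changed variable, $\eta_{\tau_i}$, occurs only in blocks carrying the equation of $\tau_{i-1}$ or $\tau_i$. No such block was named before round $i$, so her answers are consistent.

### 4.3. Coding projective sets

**Lemma 4.** Let $n\ge1$ and let $A\subseteq\omega^\omega$ be $\mathbf\Pi^1_{2n}$. There is a system with distinguished variables $c(s)$, $s\in\omega^{<\omega}$, with these properties.

- If $z\in A$, then II survives $n$ rounds from the assignment that sets $c(s)=1$ for $s\subset z$ and $c(s)=0$ for all other $s$.
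- If $z\notin A$, then I wins within $n$ rounds, using distinct sorts, from the partial assignment $c(z{\restriction}k)=1$, $k\in\omega$.

*Proof.* We use induction on $n$. Write $z\in A\iff\forall x\,\exists y\ (z,x,y)\in A'$, where $A'$ is closed if $n=1$ and $\mathbf\Pi^1_{2n-2}$ otherwise.

If $n>1$, begin with the system for $A'$, and call its distinguished variables $c'(s,t,u)$. If $n=1$, choose a nonempty tree with set of branches $A'$. Introduce variables $c'(s,t,u)$ for its nodes, and read $c'(s,t,u)$ as $0$ off the tree.

Add new variables $c(s)$ and $\varepsilon_j$, and a *main sort* with blocks indexed by pairs $(z,x)$. Its set $I_{(s,t)}$ contains all the $\varepsilon_j$, together with all $c(s{\restriction}k)$ and $c'(s{\restriction}k,t{\restriction}k,u)$ for $k\le|s|$. Attach to $(s,t)$ the equations
$$c(s)+\varepsilon_{|s|}=c'(\varnothing,\varnothing,\varnothing),\tag{6}$$
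$$c'(s^-,t^-,u)=\sum_jc'(s,t,u^\frown j)\qquad(|u|=|s|-1).\tag{7}$$
Here $s^-$ is $s$ without its last entry, and (7) is omitted at the root. Delay each of these equations by $n-1$, separately for each $(s,t)$.

Suppose $z\notin A$. Player I chooses $x$ such that $(z,x,y)\notin A'$ for all $y$, and names the main block $(z,x)$. If the answer violates an original equation, he wins by (D1). Otherwise (6) gives $c'(\varnothing,\varnothing,\varnothing)=1$, because $\varepsilon$ has finite support. Then (7) yields $y$ such that
$$c'(z{\restriction}k,x{\restriction}k,y{\restriction}k)=1\quad\text{for all }k.$$
For $n=1$ this is impossible. For $n>1$, Player I wins in the remaining rounds by induction.

Suppose $z\in A$. After seeing the first block, II fixes all the variables $\varepsilon$ and $c'$ as follows.

- If it is a main block $(z,x)$, she chooses $y$ with $(z,x,y)\in A'$. She sets $\varepsilon=0$ and lets $c'$ indicate the initial segments of $(z,x,y)$.
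- If it is a main block $(z',x)$ with $z'\ne z$, she sets $c'=0$ and $\varepsilon_k=c(z'{\restriction}k)$. This $\varepsilon$ has finite support.
- Otherwise she sets $c'=0$ and $\varepsilon=0$.

In each case, all instances of (6) and (7) belonging to the first block hold. This settles $n=1$.

For $n>1$, she answers blocks of the old system by the inductive strategy in the first case, and by zeros in the other cases. For each newly delayed equation she uses zeros if the original equation holds, and (D2) if it fails. Only finitely many equations attached to any one $(s,t)$ fail, so her answers meet the finite-support requirements. She survives $n$ rounds. ∎

For each $n\ge1$, apply Lemma 4 to a $\mathbf\Pi^1_{2n}$-complete set $A_n$. Add one more sort, with $I_s=\{c(s{\restriction}k):k\le|s|\}$ and no equations. Denote its block with index $z$ by $p_{n,z}$. Player II can answer these blocks from the initial assignment of Lemma 4.

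Let $X$ be the space associated with the disjoint union of these systems. When playing in one component, II answers by zeros in the others. By Lemma 3,
$$z\in A_n\iff(p_{n,z},\mathbf0)\equiv_n(p_{n,z},\mathbf1),$$
where $\mathbf 0$ and $\mathbf 1$ are the constant assignments. Both points depend continuously on $z$. This proves Theorem C. ∎

## 5. Proof of Theorem D

**Proposition 5.** Let $M$ be a nonempty structure of size at most $\mathfrak c$ with symmetric binary relations $R_1,R_2,\dots$. There is a subset $X$ of the unit sphere of real $\ell_2$ such that
$$\max(\operatorname{sr}X,\omega)=\max(\operatorname{sr}M,\omega).$$

*Proof.* Let $R_0$ be equality. Put $\kappa_0=0$ and $\kappa_n=2^{-n}$ for $n\ge1$. We construct a linearly independent set $X$ of unit vectors and a map $\pi:X\to M$ with these properties.

- **(i)** If $x,y\in X$ and $\langle x,y\rangle=\kappa_n$, then $R_n(\pi x,\pi y)$.
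- **(ii)** Let $F\subseteq X$ be finite, let $u\notin\operatorname{span}F$ be a unit vector, and let $m\in M$. Suppose that $\langle u,x\rangle=\kappa_n$ implies $R_n(m,\pi x)$, for all $x\in F$ and all $n$. Then some $u'\in X\setminus F$ has $\pi u'=m$ and the same inner products with $F$ as $u$.

List all tasks $(F,u,m)$ in length $\mathfrak c$, each cofinally often, representing $F$ by a finite set of stages. At each stage the set $X'$ constructed so far has size less than $\mathfrak c$. Suppose the current task has $F\subseteq X'$ and meets the hypotheses of (ii). Otherwise do nothing.

Let $u_0$ be the projection of $u$ onto $\operatorname{span}F$, let $r=\|u-u_0\|>0$, and let $(o_k)_{k\ge0}$ be an orthonormal basis of $F^\perp$. For $0<t<1$ put
$$u_t=u_0+r\sqrt{1-t^2}\,\sum_{k\ge0}t^ko_k.$$
These are unit vectors with the required inner products with $F$. The vectors $u_t-u_0$ are linearly independent by Vandermonde's determinant, so fewer than $\mathfrak c$ of the $u_t$ lie in $\operatorname{span}X'$.

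For $y\in X'\setminus F$, the real-analytic function $t\mapsto\langle u_t-u_0,y\rangle$ is not identically zero, because $y\notin\operatorname{span}F$. It tends to zero as $t\to1$, because $u_t-u_0\to0$ weakly. It is therefore nonconstant, and only countably many $t$ satisfy $\langle u_t,y\rangle\in\{\kappa_n:n\ge0\}$.

Choose $t$ outside all these exceptional sets, add $u_t$ to $X'$, and put $\pi u_t=m$. This preserves independence and (i), and the completed construction satisfies (ii). In particular $\pi$ is onto.

We claim that
$$\bar x\equiv_0\bar y\ \text{ and }\ \pi\bar x\equiv_\alpha\pi\bar y\quad\Longrightarrow\quad\bar x\equiv_\alpha\bar y.\tag{8}$$
Only the successor step $\alpha=\beta+1$ needs proof. A repeated point is answered by its partner. Given a new point $x$, choose $m$ with $(\pi\bar x,\pi x)\equiv_\beta(\pi\bar y,m)$, and an orthogonal map $O$ with $O\bar x=\bar y$. By independence and (i), property (ii) applies to $\bar y$, $Ox$ and $m$. It supplies the required reply.

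Properties (i) and (ii) also give
$$\pi x=\pi y\iff\exists z\in X\ \big(\langle z,x\rangle=\langle z,y\rangle=0\big),$$
$$R_n(\pi x,\pi y)\iff\exists z\in X\ \big(\langle z,x\rangle=\kappa_n\text{ and }\pi z=\pi y\big).$$
So $\bar x\equiv_2\bar y$ implies $\pi\bar x\equiv_0\pi\bar y$. Since $\pi$ is onto, induction shows that $\bar x\equiv_{2+\alpha}\bar y$ implies $\pi\bar x\equiv_\alpha\pi\bar y$. Thus (8) is an equivalence for $\alpha\ge\omega$.

Finally, by (ii), every tuple in $M$ lifts to a tuple of distinct vectors with all pairwise inner products $1/3$. Hence any two tuples of equal length have isometric lifts. It follows that, for $\alpha\ge\omega$, the relations $\equiv_\alpha$ and $\equiv_\infty$ coincide on $X$ exactly when they coincide on $M$. ∎

It remains to recall a standard structure of large rank. Fix $\omega\le\alpha<\mathfrak c^+$. Let $M$ be the tree of finite sequences $((\beta_0,n_0),\dots,(\beta_{k-1},n_{k-1}))$ with $n_i\in\omega$ and $\omega\cdot\alpha+2>\beta_0>\dots>\beta_{k-1}$. Let $R_n(a,b)$ mean that $a$ and $b$ have length at least $n$ and $a{\restriction}n=b{\restriction}n$. The tree rank of a nonroot node is its last ordinal. The relation $\equiv_\infty$ preserves tree rank, since atomic types determine the child relation.

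Call an isomorphism between finite subtrees *$\beta$-fair* if it preserves $\min(\operatorname{rk}a,\omega\cdot\beta)$. A $(\beta+1)$-fair map extends to a $\beta$-fair map along any new path $a_1,\dots,a_k$ issuing from a node $a_0$ of its domain, as follows. If $a_0$ and its image have equal rank, copy the ordinals of the path. Otherwise both ranks are at least $\omega\cdot\beta+\omega$, and we use the ordinal $\operatorname{rk}a_i$ when it is below $\omega\cdot\beta$, and $\omega\cdot\beta+(k-i)$ when it is not. In both cases use fresh second coordinates.

By symmetry and induction, tuples matched by a $\beta$-fair map are $\equiv_\beta$-equivalent. So the one-term sequences $((\omega\cdot\alpha,0))$ and $((\omega\cdot\alpha+1,0))$ are $\equiv_\alpha$-equivalent but not $\equiv_\infty$-equivalent. Thus $\operatorname{sr}M>\alpha$ and $|M|\le\mathfrak c$. Proposition 5 gives $X\subseteq\ell_2$ with $\operatorname{sr}X>\alpha$. This proves Theorem D. ∎
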